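\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,anysize,hyperref}

\newcommand{\GCD}{\mathrm{GCD}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\dinv}{\mathrm{dinv}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\Gaps}{\mathrm{Gaps}}
\newcommand{\Dyck}{\mathrm{Dyck}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\init}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
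\newtheorem{definition}[theorem]{Definition}

\title{Generic curves and monomial conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Compactified Jacobians, Hilbert schemes of points, Dyck paths}
\subjclass{14H20, 14H40, 14C05}

\begin{abstract}
We give a short proof of the theorem of Gorsky, Mazin and Oblomkov on the affine paving and the Poincar\'e polynomial of the compactified Jacobian of a plane branch with Puiseux exponents $(nd,md,md+1)$. The paving follows from one commutator computation. The cells are counted on the Hilbert scheme of points in the plane, using that the conductor of the branch is a monomial ideal.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the compactified Jacobian $\overline{JC}$ of a complex unibranch plane curve singularity $C$. It is a projective variety which parametrizes rank one torsion free modules over the local ring of $C$, and it is a component of an affine Springer fiber of type $A$.

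For quasi-homogeneous $C$, an affine paving of $\overline{JC}$ goes back to Lusztig and Smelt \cite{LS}. Piontkowski \cite{Piont} treated all branches with one Puiseux pair and several families with two. For one pair, Gorsky and Mazin \cite{GM} expressed the dimensions of the cells through the statistic $\dinv$ on rational Dyck paths. Gorsky, Mazin and Oblomkov then found the non-coprime version of these results, and our goal is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.1]{GMO}}]
\label{thm: main}
Let $m,n,d$ be positive integers with $\GCD(m,n)=1$, and let $C$ be the branch
\begin{equation}
\label{eq: curve}
x=t^{nd},\qquad y=t^{md}+\lambda t^{md+1}+\ldots,\qquad \lambda\neq 0.
\end{equation}
Let $\Dyck(nd,md)$ be the set of Dyck paths in the $(nd)\times(md)$ rectangle, and let $\delta$ count the boxes lying weakly below its diagonal.

a) There is a paving of $\overline{JC}$ by affine spaces whose cells are in bijection with $\Dyck(nd,md)$.

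b) One has
$$
\sum_i \dim H^i(\overline{JC})\,T^i=\sum_{D\in\Dyck(nd,md)}T^{2(\delta-\dinv(D))}.
$$

c) This polynomial is the same for all $\lambda\neq0$ and all choices of the higher terms in \eqref{eq: curve}.
\end{theorem}

As in \cite{GMO}, we call the curves \eqref{eq: curve} \emph{generic}. The original proof divides $\overline{JC}$ into strata $J_\Delta$, where $\Delta$ is the set of orders of the elements of a module. It singles out the \emph{admissible} sets $\Delta$, and solves the equations of $J_\Delta$ for them after classifying the dependencies between their linear parts. It then matches the admissible sets with Dyck paths by means of hyperplane arrangements, bicolored graphs and the main theorem of \cite{GMV}. Deng and Su \cite{DS} simplified this bijection and extended the paving to the Hilbert schemes of $C$. For arbitrary branches, the point count of $\overline{JC}$ was found by Kivinen and Tsai \cite{KT}, and its class in the Grothendieck ring by Oblomkov \cite{Obl}. These last two results do not by themselves give a paving or the Betti numbers.

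\subsection{Outline of the proof and organization of the paper}

We use the same strata, but we never have to decide which of them are nonempty, compute the dimension of a given one, or construct a combinatorial bijection. Section \ref{sec: background} fixes the notation and computes the conductor of $C$. The proof then has two steps.

In Section \ref{sec: topology} we show that \textbf{every nonempty stratum is an affine space}. We center the coordinates at a point of the stratum, so that the equations of the first order are linear and homogeneous. The equations of all higher orders can be solved because of a single commutator formula, which does not involve $\Delta$.

In Section \ref{sec: hilb} we count the cells. The \textbf{conductor of a generic curve is a monomial ideal}, and its staircase is the set of boxes under the diagonal. By duality, the strata $J_\Delta$ are, up to affine factors, the pieces of the variety of ideals in $\C[[X,Y]]$ containing this monomial ideal. That variety is a union of Ellingsrud--Str\o mme cells, one for each Dyck path, and $\dinv$ is read off from the tangent weights.

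Besides general facts of algebraic geometry, we quote two classical results: Euler's description of the trace dual of $\C[[x]][y]$, and the cell decomposition of the Hilbert scheme of points in the plane \cite{ES}. No result of \cite{GMO}, \cite{GMV} or \cite{DS} is used.

\begin{remark}
Several ingredients have precedents. Solving the equations order by order along a filtration of a unipotent group is the method of Goresky, Kottwitz and MacPherson \cite{GKM}. The extra steps $G_r$ in our filtration resemble lattices of Bushnell and Kutzko \cite[Section 1.4]{BK}, and they play the role of the interlaced order on the variables $g^{\pm}$ in \cite{GMO}. It is known that statistics like $\dinv$ give dimensions of cells in the Hilbert scheme of the plane \cite{LW}, and for $d=1$ the resulting numerical link with $\overline{JC}$ is discussed in \cite{GM}. Cherednik \cite{Che} has applied Gr\"obner cells of the plane to compactified Jacobians. Finally, Lemma \ref{lem: slice} is a form of the Abel--Jacobi correspondence, compare \cite{DS}.
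\end{remark}

\section{Background}
\label{sec: background}

We write $N=nd$, $M=md$ and
$$
R=\C[[x,y]]=\C[[x]][y]\ \subset\ \cO=\C[[t]]\ \subset\ K=\C((t)).
$$
The order of a series in $t$ is denoted by $\Ord$. All varieties carry the reduced structure.

\subsection{Dyck paths}

We label a box by its southwest corner $(i,j)\in\Z_{\ge0}^2$. In the rectangle of width $M$ and height $N$, the boxes weakly below the diagonal form the Young diagram
$$
\tau=\{(i,j):\ N(i+1)+M(j+1)\le NM\},\qquad |\tau|=\delta.
$$
The diagonal meets the interiors of $N+M-d$ boxes, so $2\delta=NM-N-M+d$. Since $N$, $M$ and $2\delta$ are multiples of $d$, we get
\begin{equation}
\label{eq: tau}
(i,j)\in\tau\quad\Longleftrightarrow\quad Ni+Mj<2\delta.
\end{equation}
We identify a Dyck path with the Young diagram $D\subset\tau$ that it bounds. The \emph{arm} $a$ of a box of $D$ is the number of boxes of $D$ to its right, and its \emph{leg} $l$ is the number of boxes of $D$ above it. With the conventions of \cite{GMO,GMV},
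$$
\area(D)=\delta-|D|,\qquad
\dinv(D)=\#\left\{\square\in D:\ \frac{l}{a+1}<\frac{N}{M}\le\frac{l+1}{a}\right\},
$$
where the last fraction is $+\infty$ for $a=0$. For any Young diagram $D$, let $I_D\subset\C[[X,Y]]$ be the ideal generated by the monomials $X^iY^j$ with $(i,j)\notin D$. It has colength $|D|$.

\subsection{The conductor of a generic curve}

Let $\zeta\neq1$ be an $N$-th root of unity. The order of $y(t)-y(\zeta t)$ is $M$ if $\zeta^d\ne1$. It is $M+1$ if $\zeta^d=1$, because $\lambda\neq0$. In particular $y$ generates $K$ over $\C((x))$, with minimal polynomial $f(Y)=\prod_{\zeta^N=1}(Y-y(\zeta t))$. The form $\omega=dx/f'(y)$ has order
\begin{equation}
\label{eq: omega}
(N-1)-(N-d)M-(d-1)(M+1)=-2\delta.
\end{equation}

Consider the pairing $\langle g,h\rangle=\Res_{t=0}gh\,\omega$ on $K$. Euler's lemma \cite[Chapter III, \S6]{Serre} says that $\Tr_{K/\C((x))}(gR/f'(y))\subset\C[[x]]$ if and only if $g\in R$. Since $\Res_{t=0}h\,dx=\Res_{x=0}\Tr(h)\,dx$, this is the familiar self-duality $R^\perp=R$ of a plane curve.

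\begin{lemma}
\label{lem: conductor}
a) The ideal $\fc=t^{2\delta}\cO$ is contained in $R$. The spaces $\cO/R$ and $R/\fc$ have dimension $\delta$, and $\langle\ ,\ \rangle$ induces a perfect pairing between them.

b) The substitution $X\mapsto x$, $Y\mapsto y$ induces an isomorphism $\C[[X,Y]]/I_\tau\simeq R/\fc$.
\end{lemma}

\begin{proof}
a) By \eqref{eq: omega} we have $\fc=\cO^\perp\subset R^\perp=R$. The pairing therefore descends to a nondegenerate form on the $2\delta$-dimensional space $\cO/\fc$, in which $R/\fc$ is its own orthogonal complement.

b) By \eqref{eq: tau}, $x^iy^j\in\fc$ for $(i,j)\notin\tau$. So the map is well defined. It is onto, and both sides have dimension $\delta$.
\end{proof}

\subsection{Compactified Jacobians and their strata}
\label{sec: strata}

The points of $\overline{JC}$ are the $R$-submodules $L\subset t^{-k}\cO$, $k\gg0$, which have the same codimension in $t^{-k}\cO$ as $R$. Let $v\in L$ have the smallest order, say $e$. Then $R\subset v^{-1}L\subset\cO$ and $\dim\cO/v^{-1}L=\delta-e$. Hence $0\le e\le\delta$ and $t^{3\delta}\cO\subset L\subset\cO$, so that $\overline{JC}$ is a closed subvariety of a Grassmannian of subspaces of $\cO/t^{3\delta}\cO$.

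\begin{definition}
Suppose that $0\in\Delta\subset\Z_{\ge0}$ and that $\Gaps(\Delta)=\Z_{\ge0}\setminus\Delta$ is finite. We denote by $J_\Delta$ the set of $R$-submodules $L\subset\cO$ with $\Ord(L\setminus\{0\})=\Delta$.
\end{definition}

Every $L\in J_\Delta$ contains a unit of $\cO$, and hence contains $\fc$. We regard $J_\Delta$ as a subvariety of a Grassmannian of subspaces of $\cO/\fc$. The Schubert cells for the flag $\{t^i\cO\}$ are the loci where the set of orders is constant. So multiplication by $t^e$, where $e=\delta-|\Gaps(\Delta)|$, identifies the nonempty $J_\Delta$ with the nonempty intersections of $\overline{JC}$ with Schubert cells.

An \emph{affine paving} of a variety $Z$ is a finite filtration by closed subvarieties whose successive differences, the cells, are affine spaces. In this case $H_c^{\mathrm{odd}}(Z)=0$, and $\dim H^{2k}_c(Z)$ is the number of cells of dimension $k$. Recall that the Schubert cells form an affine paving of a Grassmannian. Their intersections with any subvariety are therefore the successive differences of a closed filtration of that subvariety.

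\section{Geometry of the strata}
\label{sec: topology}

In this section we assume that $J_\Delta$ is nonempty, and we \textbf{fix a point} $L\in J_\Delta$.

\subsection{Equations for $J_\Delta$}

For $r\ge0$, let $F_r$ be the space of $\C((x))$-linear operators $\xi$ on $K$ such that $\xi(t^k\cO)\subset t^{k+r}\cO$ for all $k$. Then $F_rF_s\subset F_{r+s}$, and multiplication by $y$ lies in $F_M$. The \emph{symbol} of $\xi\in F_r$ is the function $\sigma:\Z/N\to\C$ given by $\xi(t^k)=\sigma(k)t^{k+r}+\ldots$. It identifies $F_r/F_{r+1}$ with the space of all functions on $\Z/N$. Consider the group and the algebra
$$
U=1+F_1,\qquad \cP=\{\xi\in F_0:\ \xi L\subset L\}.
$$
We have $y\in\cP$ since $L$ is an $R$-module, and $F_{2\delta}\subset\cP$ since $\fc\subset L\subset\cO$.

Call the least elements of $\Delta$ in the residue classes modulo $N$ its \emph{generators}. For each generator $k$ choose $v_k=t^k+\ldots\in L$, and define $v_k$ for all $k\in\Z$ by $v_{k+N}=xv_k$. This is a topological basis of $K$, and the $v_k$ with $k\in\Delta$ form a topological basis of $L$. If $\{v'_k\}$ is such a basis for another $L'\in J_\Delta$, then the operator $v_k\mapsto v_k'$ belongs to $U$ and takes $L$ to $L'$. Conversely, for every $g\in U$ the space $gL$ is a $\C[[x]]$-module with the set of orders $\Delta$. Therefore
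\begin{equation}
\label{eq: stratum}
J_\Delta=\{gL:\ g\in U,\ g^{-1}yg\in\cP\}.
\end{equation}

To linearize this condition, we measure an operator by its commutator with $y$.

\begin{definition}
Let $G_1=F_1$, and $G_r=\{\xi\in F_{r-1}:\ [y,\xi]\in F_{M+r}\}$ for $r\ge2$.
\end{definition}

Thus $[y,G_r]\subset F_{M+r}$ for all $r\ge1$, and we have a chain of subspaces
\begin{equation}
\label{eq: chain}
G_1=F_1\supset G_2\supset F_2\supset G_3\supset F_3\supset\cdots.
\end{equation}

\begin{lemma}
\label{lem: key}
For $r\ge2$ one has $F_{M+r}\subset[y,G_r]+\cP+F_{M+r+1}$.
\end{lemma}

\begin{proof}
Take a $d$-periodic function $\varphi$ and an $N$-periodic function $\psi$ on $\Z$, and define
$$
\xi(t^k)=\varphi(k)t^{k+r-1}+\psi(k)t^{k+r}.
$$
Since $d$ divides $M$, the terms with $t^{k+M+r-1}$ cancel in the commutator, and
$$
[y,\xi](t^k)=\Big(\psi(k)-\psi(k+M)+\lambda\big(\varphi(k)-\varphi(k+1)\big)\Big)t^{k+M+r}+\ldots.
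$$
In particular $\xi\in G_r$. The orbits of $k\mapsto k+M$ on $\Z/N$ are the residue classes modulo $d$. So $\psi(k)-\psi(k+M)$ can be any function whose sum over each class is zero. The sums of the remaining term over these classes are $n\lambda(\varphi(j)-\varphi(j+1))$, $j\in\Z/d$. As $\lambda\neq0$, they can be any $d$ numbers that add up to zero. Hence every function on $\Z/N$ with total sum zero is the symbol of an element of $[y,G_r]$.

It remains to find an element of $\cP\cap F_{M+r}$ whose symbol has nonzero sum. Let $c$ be the largest generator of $\Delta$, so that $\Delta$ contains all integers $k\ge c$. Send $v_k$ to $v_{k+M+r}$ if $k\equiv c \pmod N$, and to $0$ otherwise. This operator preserves $L$, and its symbol has sum $1$.
\end{proof}

\subsection{Paving by affine spaces}

We first put coordinates on the orbit $UL$. For $r\ge1$ choose subspaces $A_r,B_r$ such that
$$
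G_r=A_r\oplus\big(F_r+(\cP\cap G_r)\big),\qquad F_r=B_r\oplus\big(G_{r+1}+(\cP\cap F_r)\big).
$$
The spaces $W_r=A_r\oplus B_r$ are finite-dimensional, vanish for $r>2\delta$, and satisfy
\begin{equation}
\label{eq: W}
G_r=W_r+G_{r+1}+(\cP\cap G_r).
\end{equation}
For $w=\alpha+\beta\in A_r\oplus B_r$ we put $h(w)=(1+\beta)(1+\alpha)\in U$.

\begin{lemma}
\label{lem: coordinates}
The map $(w_1,\ldots,w_{2\delta})\mapsto h(w_{2\delta})\cdots h(w_1)L$ is an isomorphism from $W_1\times\cdots\times W_{2\delta}$ onto $UL$.
\end{lemma}

\begin{proof}
Let $\cI\supset\cI'$ be consecutive terms of \eqref{eq: chain}, and let $V$ be the chosen complement to $\cI'+(\cP\cap\cI)$ in $\cI$. We have $F_s\supset\cI\supset\cI'\supset F_{s+1}$ for some $s\ge1$, so $F_1\cI+\cI F_1\subset\cI'$. Hence $1+\cI$ and $1+\cI'$ are normal subgroups of $U$, their quotient is the additive group $\cI/\cI'$, and conjugation by $U$ is trivial on this quotient.

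The stabilizer of $L$ in $1+\cI$ is $1+(\cP\cap\cI)$. The stabilizer in $1+\cI$ of any $L'\in UL$ is conjugate to it under $U$, so it has the same image in $\cI/\cI'$. Therefore
$$
(1+\cI)L'=\bigsqcup_{\xi\in V}(1+\cI')(1+\xi)L'.
$$
Applying this at each step of \eqref{eq: chain}, we see that our map is bijective. The group $U$ acts on $\cO/\fc$ through an algebraic group, so the orbit $UL$ is a smooth variety. By Zariski's main theorem, a bijective morphism between smooth connected complex varieties is an isomorphism.
\end{proof}

\begin{proposition}
\label{prop: affine}
Every nonempty stratum $J_\Delta$ is isomorphic to an affine space.
\end{proposition}

\begin{proof}
For $g\in U$ and $\xi\in G_r$ we have
$$
g^{-1}(1+\xi)^{-1}y(1+\xi)g=g^{-1}yg+g^{-1}(1+\xi)^{-1}[y,\xi]\,g\equiv g^{-1}yg+[y,\xi]\pmod{F_{M+r+1}}.
$$
Put $g_r=h(w_r)\cdots h(w_1)$ and $y_r=g_r^{-1}yg_r$, with $y_0=y$. Using this congruence for the two factors of $h(w_r)$, we get
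\begin{equation}
\label{eq: step}
y_r\equiv y_{r-1}+[y,w_r]\pmod{F_{M+r+1}}.
\end{equation}
Let $Z_r\subset W_1\times\cdots\times W_r$ be the closed subvariety where $y_r\in\cP+F_{M+r+1}$. Then $Z_0$ is a point, and $Z_{2\delta}\simeq J_\Delta$ by \eqref{eq: stratum} and Lemma \ref{lem: coordinates}.

For $r\ge1$ consider the linear map
$$
\ell_r:W_r\longrightarrow E_r=\frac{\cP+F_{M+r}}{\cP+F_{M+r+1}},\qquad w\mapsto[y,w].
$$
The class of $y_{r-1}$ defines a morphism $\overline{y}_{r-1}:Z_{r-1}\to E_r$, and \eqref{eq: step} shows that
$$
Z_r=\{(z,w)\in Z_{r-1}\times W_r:\ \ell_r(w)=-\overline{y}_{r-1}(z)\}.
$$
Since $y\in\cP$, we have $\overline{y}_0=0$ and $Z_1=\ker\ell_1$.

Let $r\ge2$. By Lemma \ref{lem: key}, the map $[y,-]:G_r\to E_r$ is onto. It vanishes on $G_{r+1}$, and it vanishes on $\cP\cap G_r$ because $y\in\cP$. So $\ell_r$ is onto by \eqref{eq: W}. A linear section of $\ell_r$ now gives an isomorphism $Z_r\simeq Z_{r-1}\times\ker\ell_r$. By induction, $J_\Delta\simeq\prod_r\ker\ell_r$.
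\end{proof}

\section{Hilbert schemes and Dyck paths}
\label{sec: hilb}

For $0\le e\le\delta$, let $\cH_e$ be the variety of ideals of colength $e$ in $\C[[X,Y]]$ which contain $I_\tau$. We will pave $\C^{\delta-e}\times\cH_e$ in two ways.

\subsection{Ideals containing the conductor}

\begin{lemma}
\label{lem: slice}
The variety $\C^{\delta-e}\times\cH_e$ has an affine paving with one cell isomorphic to $J_\Delta$ for each $\Delta$ such that $J_\Delta\neq\emptyset$ and $|\Gaps(\Delta)|=\delta-e$, and with no other cells.
\end{lemma}

\begin{proof}
Let $\cQ_e$ be the variety of $R$-modules $L$ with $R\subset L\subset\cO$ and $\dim L/R=e$. Multiplication by an element of $R$ is self-adjoint for $\langle\ ,\ \rangle$. So by Lemma \ref{lem: conductor}, the orthogonal complement matches submodules of $\cO/R$ with ideals of $R/\fc$, and gives an isomorphism $\cQ_e\simeq\cH_e$. The Schubert cells cut $\cQ_e$ into the pieces $\cQ_e\cap J_\Delta$ with $|\Gaps(\Delta)|=\delta-e$. By Proposition \ref{prop: affine}, it suffices to show that
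$$
J_\Delta\simeq\C^{\delta-e}\times(\cQ_e\cap J_\Delta).
$$

Each $L\in J_\Delta$ contains exactly one element of the form $v=1+\sum_{i\in\Gaps(\Delta)}c_it^i$. This is the first row of the reduced echelon form of $L$, so the $\delta-e$ coefficients $c_i$ are regular functions on $J_\Delta$. Multiplication by a unit of $\cO$ preserves orders and takes $R$-modules to $R$-modules. Hence $L\mapsto(v,v^{-1}L)$ is the required isomorphism, with inverse $(v,L')\mapsto vL'$.
\end{proof}

\subsection{Ellingsrud--Str\o mme cells}

Fix real numbers $p,q>0$ with irrational ratio, and give $X^iY^j$ the weight $pi+qj$. For an ideal $I\subset\C[[X,Y]]$ of finite colength, let $\init(I)$ be the ideal generated by the lowest weight monomials of the nonzero elements of $I$. It has the same colength as $I$.

\begin{theorem}[\cite{BB,ES}]
\label{thm: ES}
For every Young diagram $D$, the locus $\Omega_D=\{I:\init(I)=I_D\}$ in $\Hilb^{|D|}(\C^2)$ is an affine space. Its dimension is the number of positive terms among the $2|D|$ numbers
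\begin{equation}
\label{eq: weights}
ql-p(a+1),\qquad pa-q(l+1),
\end{equation}
where $(a,l)$ runs over the arms and legs of the boxes of $D$.
\end{theorem}

To match this with the references, replace $(p,q)$ by positive integers with a sufficiently close ratio, and let $\C^*$ scale $X,Y$ with these weights. Then $I_D$ is an isolated fixed point of the smooth variety $\Hilb^{|D|}(\C^2)$. Only the ideals supported at the origin have a limit, and the limit of $I$ is $\init(I)$. So $\Omega_D$ is the Bia\l ynicki-Birula cell of $I_D$ \cite{BB}. The numbers \eqref{eq: weights} are the weights of the tangent space at $I_D$, see \cite[Lemma 3.2]{ES} or \cite[Proposition 5.8]{Nak}.

\begin{lemma}
\label{lem: dyck}
Let $p=N$ and $q=M+\varepsilon$, where $0<\varepsilon<1/N$ is irrational. Then the cells $\Omega_D$ with $D\subset\tau$ and $|D|=e$ form an affine paving of $\cH_e$, and $\dim\Omega_D=e-\dinv(D)$.
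\end{lemma}

\begin{proof}
If $I\supset I_\tau$, then $\init(I)\supset I_\tau$. Conversely, suppose that $\init(I)\supset I_\tau$. By \eqref{eq: tau} and the choice of $\varepsilon$, a monomial lies in $I_\tau$ exactly when its weight is at least $2\delta$. So any series whose lowest monomial is in $I_\tau$ is itself in $I_\tau$. It follows that $\init(I\cap I_\tau)=I_\tau$. Comparing colengths, we get $I\cap I_\tau=I_\tau$, that is, $I\supset I_\tau$.

Thus $\cH_e$ is the union of the cells in the statement. They are its intersections with the Schubert cells for the weight flag in $\C[[X,Y]]/I_\tau$, so they form a paving.

The two numbers \eqref{eq: weights} attached to a box have negative sum, so at most one of them is positive. Since $\varepsilon(l+1)<1$, the first is positive if and only if $Ml\ge N(a+1)$, and the second is positive if and only if $Na>M(l+1)$. The boxes where neither inequality holds are precisely those counted by $\dinv(D)$.
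\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

By Proposition \ref{prop: affine} and Section \ref{sec: strata}, the nonempty strata $J_\Delta$ form an affine paving of $\overline{JC}$. Computing $\dim H_c^{2k}(\C^{\delta-e}\times\cH_e)$ first by Lemma \ref{lem: slice} and then by Lemma \ref{lem: dyck}, we obtain for all $e$ and $k$
\begin{multline*}
\#\{\Delta:\ J_\Delta\simeq\C^k,\ |\Gaps(\Delta)|=\delta-e\}\\
=\#\{D\in\Dyck(nd,md):\ \delta-\dinv(D)=k,\ |D|=e\}.
\end{multline*}
Hence there is a bijection $\Delta\leftrightarrow D$ between the cells of $\overline{JC}$ and the Dyck paths such that
$$
\dim J_\Delta=\delta-\dinv(D),\qquad |\Gaps(\Delta)|=\area(D).
$$
This proves (a). Since $\overline{JC}$ is projective, its cohomology agrees with its compactly supported cohomology, and (b) follows. The right hand side of (b) depends only on $n,m$ and $d$, which gives (c). \qed

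\begin{remark}
The bijection above comes from comparing two pavings of one variety, and we do not give a formula for it. Our cells are the same as in \cite{GMO}, so the explicit labelings of \cite{GMO,DS} apply to them.
\end{remark}

\begin{example}
For the branch $(t^4,t^6+t^7)$ we have $\delta=8$ and $I_\tau=(X^4,X^3Y,XY^2,Y^3)$. Every ideal of colength $2$ contains $I_\tau$, so $\cH_2=\mathbb{P}^1$. The two cells of $\C^6\times\mathbb{P}^1$ show that there are two nonempty strata with six gaps, of dimensions $7$ and $6$. The full list is as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c|c|c}
$e$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$\\
\hline
$\dim J_\Delta$ & $8$ & $7$ & $7,6$ & $7,6,5$ & $6,6,5,4$ & $5,5,4,3$ & $4,4,3,2$ & $3,2,1$ & $0$
\end{tabular}
\end{center}
There are $23$ cells, and the even Betti numbers are $1,1,2,3,4,4,4,3,1$, as found in \cite{Piont}.
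\end{example}

\end{document}
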